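\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,url}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\gVP}{\mathrm{gVP}}

\title{Weakly remarkable and $\omega$-Erd\H{o}s cardinals from a single embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson proved that the remarkable cardinals are exactly the $\Sigma_2$-reflecting weakly
remarkable cardinals, and that a weakly remarkable cardinal that is not
$\Sigma_2$-reflecting is equiconsistent with an $\omega$-Erd\H{o}s cardinal. We derive all
parts of his theorem from one proposition about one elementary embedding. It shows in
particular that the least fixed point above the critical point is itself
$\omega$-Erd\H{o}s in $L$, so the theory of partition cardinals is not needed.
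\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC. A \emph{generic elementary embedding} between two structures in $V$ is an
elementary embedding that exists in some generic extension of $V$. For transitive sets $A$
and $B$, write
\[ A\to_\kappa B \]
if there is a generic elementary embedding $j\colon A\to B$ with $j(\crit j)=\kappa$.
A cardinal $\kappa$ is \emph{weakly remarkable} \cite{W} if for every $\lambda>\kappa$
there is a $\bar\lambda$ with $V_{\bar\lambda}\to_\kappa V_\lambda$. It is
\emph{remarkable} \cite{Sch,BGS} if one can always take $\bar\lambda<\kappa$. It is
\emph{$\Sigma_2$-reflecting} if it is inaccessible and $V_\kappa\prec_{\Sigma_2}V$.

Let $C$ be club in $\eta$, and let $f$ be a \emph{regressive} function on the nonempty
finite subsets of $C$, meaning that $f(s)$ is an ordinal less than $\min s$. A set
$K\subseteq C$ is \emph{homogeneous} if $f$ is constant on $[K]^n$ for each $n\ge1$. Call
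$(C,f)$ a \emph{bad pair for $\eta$} if there is no infinite homogeneous set. Following
Baumgartner \cite{Bau}, an infinite cardinal is \emph{$\omega$-Erd\H{o}s} if it has no bad
pair.

\begin{thm}[Wilson {\cite[Theorems 1.3--1.5]{W}}]\label{main}\leavevmode
\begin{enumerate}
\item A cardinal is remarkable if and only if it is weakly remarkable and
$\Sigma_2$-reflecting.
\item Every $\omega$-Erd\H{o}s cardinal is a limit of weakly remarkable cardinals that are
not $\Sigma_2$-reflecting.
\item If $\kappa$ is weakly remarkable and not $\Sigma_2$-reflecting, then some
$\eta>\kappa$ is $\omega$-Erd\H{o}s in $L$.
\end{enumerate}
Hence the existence of a non-$\Sigma_2$-reflecting weakly remarkable cardinal and the
existence of an $\omega$-Erd\H{o}s cardinal are equiconsistent, and are equivalent if $V=L$.
\end{thm}

\subsection*{Previous work}
The only earlier proof of Theorem~\ref{main} that I know is Wilson's. Later work, such as
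\cite{Bag,Lu}, quotes it. Dimopoulos, Gitman and Nielsen \cite{DGN} prove a related
dichotomy for virtually pre-strong cardinals, which yields a virtually rank-into-rank
cardinal. Taranovsky \cite{T} gives an equiconsistency between an $\omega$-Erd\H{o}s
cardinal and a weak theory of an embedding $j\colon V\to V$ with a fixed point above its
critical point.

\subsection*{What is new}
Wilson proves the three parts separately. Here they all follow from
Proposition~\ref{one}, applied to one embedding for parts (1) and (3) together, and to one
embedding for part (2). This removes the following steps.

\begin{itemize}
\item For (3), Wilson uses the square of an embedding to prove
$\beta\to(\omega)^{<\omega}_\kappa$ in $L$ for some $\beta$. He then quotes the theorem
that the least such $\beta$ is $\omega$-Erd\H{o}s (see \cite{Schm,Bau}). We take the
\emph{least} fixed point above the critical point and check the definition of
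$\omega$-Erd\H{o}s there. Neither the partition relation nor the quoted theorem is used.

\item For (2), Wilson codes each $V_\lambda$ into a level of some $L[D]$ and builds a
generic self-embedding of it. He stabilizes the critical point over a proper class of
$\lambda$, and then passes from weak virtual extendibility to weak remarkability. We find
a weakly remarkable cardinal \emph{inside} a single Skolem hull. This needs no coding, no
stabilization and no intermediate large cardinal notion.

\item For (1), Wilson uses a transfinite induction on local forms of remarkability in one
direction. In the other he quotes a lemma that puts a prescribed set into the range of an
embedding. We need neither the induction nor the lemma.
\end{itemize}

Several ideas are retained. The pull-back in Proposition~\ref{one}(a) goes back to Magidor
\cite{Mag}. The use of $\Pi_2$ definability in (b) and of a parameter of least rank in (c)
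are Wilson's, as is the use of a $<_L$-least counterexample in (d). The homogeneity of the
critical sequence is Silver's \cite{Sil}; it is quoted in \cite{W} and proved below. Least
counterexamples that include a club also occur in the theory of exacting cardinals
\cite{Ex}. Gitman and Schindler \cite{GS} obtained generic embeddings by shifting
indiscernibles.

Sections \ref{s:back}--\ref{s:proof} contain the whole proof. Section~\ref{s:more} adds two
by-products: part (3) holds with $\HOD$ in place of $L$, and the same proposition gives
Wilson's application to the generic Vop\v{e}nka principle.

\section{Standard facts}\label{s:back}

We use three standard facts, all of which are also used in \cite{W}.

\medskip\noindent
\textbf{(F1)} \emph{An inaccessible $\kappa$ is $\Sigma_2$-reflecting if and only if,
whenever $x\in V_\kappa$ and some $V_\beta$ satisfies a formula $\varphi(x)$, the least
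such $\beta$ is below $\kappa$.}

This holds because the $\Sigma_2$ properties are those of the form ``some $V_\beta$
satisfies $\varphi(x)$''.

\medskip\noindent
\textbf{(F2)} \emph{The statements ``$(C,f)$ is a bad pair for $\eta$'' and
``$A\to_\kappa B$'' are absolute for transitive models of a suitable finite fragment $T$
of ZFC. A bad pair remains bad in generic extensions.}

This is the absoluteness of well-foundedness; see \cite[\S1]{Sil} and
\cite[Lemma 2.6]{BGS}. For bad pairs, use the tree of finite homogeneous sets. For
$\to_\kappa$, once $A$ is enumerated in type $\omega$, the embeddings that send a given
critical point to $\kappa$ are the branches of a tree of finite partial maps. So if $V[G]$
has such an embedding, $M\models T$ contains $A$ and $B$, and $g\subseteq\Col(\omega,A)$ is
generic over $V[G]$, then $M[g]$ has one. Conversely, a forcing that adds one over $M$ also
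adds one over $V$.

It follows that \emph{remarkability is $\Pi_2$}: a cardinal is remarkable if and only if
it is remarkable in every $V_\beta\models T$ containing it.

\medskip\noindent
\textbf{(F3)} \emph{Every $\omega$-Erd\H{o}s cardinal $\eta$ is an uncountable strong
limit.}

Indeed, colouring $s\subseteq\omega\setminus2$ by the truth value of $|s|<\min s$ gives a
bad pair for $\omega$. If $\omega\le\alpha<\eta$ and $h\colon\eta\to\mathcal P(\alpha)$
were injective, then colouring $\{\xi,\zeta\}\subseteq\eta\setminus\alpha$ by
$\min(h(\xi)\mathbin{\triangle}h(\zeta))$ would leave no homogeneous triple.

\medskip
From now on a \emph{model} is a transitive set in $V$ satisfying a fixed, sufficiently
large finite fragment of ZFC. The fragment proves $T$, the relativization of $T$ to $L$,
(F1), and the $\Pi_2$ characterization of remarkability.

\section{One embedding}\label{s:one}

\begin{prop}\label{one}
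Let $M\subseteq N$ be models, possibly equal, with $V_\alpha^M=V_\alpha^N$ for all ordinals
$\alpha\in M$. Let $j\colon M\to N$ be an elementary embedding, in $V$ or in a generic
extension, with critical point $\mu$. Put $\kappa=j(\mu)$.
\begin{enumerate}
\item[(a)] $\kappa$ is weakly remarkable in $N$.
\item[(b)] If $\kappa$ is $\Sigma_2$-reflecting in $N$, then it is remarkable in $N$.
\item[(c)] If $\kappa$ is not $\Sigma_2$-reflecting in $N$, then $j$ fixes an ordinal
above $\mu$.
\item[(d)] If $j$ fixes an ordinal above $\mu$, then the least such ordinal $\eta$ is
greater than $\kappa$ and is $\omega$-Erd\H{o}s in $L^N$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V_\alpha$ for $V_\alpha^N$. As usual, $j$ fixes every element of $V_\mu$, by
induction on rank. If $\xi<\mu$ and $h\colon V_\xi\to\mu$ is in $M$, then $j(h)=h$ is
bounded in $\kappa$, so $h$ is bounded in $\mu$. Thus $\mu$ and $\kappa$ are inaccessible
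in $N$.

\medskip
(a) Let $\lambda\in M$ be above $\mu$. The map $j\restriction V_\lambda$ witnesses
$V_\lambda\to_{j(\mu)}V_{j(\lambda)}$, and $N$ sees this by (F2). By elementarity,
\begin{equation}\tag{$*$}
M\models\exists\bar\lambda\ (V_{\bar\lambda}\to_\mu V_\lambda),
\quad\text{and if $\lambda<\kappa$ we can take $\bar\lambda<\mu$.}
\end{equation}
So $\mu$ is weakly remarkable in $M$, and hence $\kappa$ is weakly remarkable in $N$.

\medskip
(b) Suppose $\kappa$ is not remarkable in $N$. Then $\mu$ is not remarkable in $M$. By
$(*)$, the least $\lambda$ at which its remarkability fails is at least $\kappa$. By (F2),
this $\lambda$ is also the least failure in $N$, and $\mu$ is remarkable in $V_\kappa$ but
not in $N$. Since remarkability is $\Pi_2$, $\kappa$ is not $\Sigma_2$-reflecting in $N$.

\medskip
(c) By (F1) there are $\varphi$ and $x\in V_\kappa$ such that the least $\beta\in N$ with
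$V_\beta\models\varphi(x)$ exists and is at least $\kappa$. Fix $\varphi$, and choose such
an $x$ of least rank. This rank is definable in $N$ from $\kappa=j(\mu)$, so it is in the
range of $j$. Being below $\kappa$, it is therefore below $\mu$, and so $j(x)=x$. By
elementarity $M$ has a least $\beta'$ with $V_{\beta'}\models\varphi(x)$, and
$j(\beta')=\beta$. Since $M$ is a rank initial segment of $N$, we have $\beta'=\beta$.

\medskip
(d) We have $\eta=j(\eta)>j(\mu)=\kappa$. By the choice of $\eta$,
\begin{equation}\tag{$\dagger$}
\text{every ordinal below $\eta$ that is fixed by $j$ is below $\mu$.}
\end{equation}
The cardinality of $\eta$ is the same in $M$ and $N$, so it is fixed by $j$, and it is at
least $\mu$. By $(\dagger)$, $\eta$ is a cardinal in $N$, and hence in $L^N$.

Suppose $L^N$ contains a bad pair for $\eta$. By elementarity so does $L^M$. Badness is
absolute and $<_L^M$ is an initial segment of $<_L^N$, so $M$ and $N$ have the same
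$<_L$-least bad pair $(C,f)$ for $\eta$. Hence $j(C)=C$ and $j(f)=f$.

For each $\xi<\mu$, the least element of $C$ above $\xi$ is fixed by $j$, so it is below
$\mu$ by $(\dagger)$. As $C$ is closed, $\mu\in C$. Therefore the ordinals
$\mu_n=j^n(\mu)$ form an increasing sequence in $C$. We show that
$K=\{\mu_n:n<\omega\}$ is homogeneous. By (F2), this contradicts the badness of $(C,f)$.

Let $b\subseteq K$ be finite and nonempty. Then $b=j^m(b')$ for some $m$ and some
$b'\subseteq K$ with $\min b'=\mu$. Since $f(b')<\mu$, we get $f(b)=j^m(f(b'))<\mu$.
By regressiveness, $f(a\cup b)<\mu$ also holds for every nonempty finite
$a\subseteq C\cap\mu$. So $j$ fixes all these values, which says that
\[ \forall a\in[C\cap\mu]^{<\omega}\quad f(a\cup b)=f(a\cup j(b)). \]
This is an absolute statement about the parameters $C,f,\mu,b,j(b)$, whose images under
$j$ stay in $M$. Applying $j$ to it $k$ times gives
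\[ \forall a\in[C\cap\mu_k]^{<\omega}\quad f(a\cup j^k(b))=f(a\cup j^{k+1}(b)). \]
Thus if a finite $s\subseteq K$ omits some $\mu_k<\max s$, we may lower by one the indices
of all its elements above $\mu_k$ without changing $f(s)$. Finitely many such steps turn
$s$ into $\{\mu_0,\dots,\mu_{|s|-1}\}$. So $f(s)$ depends only on $|s|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Call $\theta$ \emph{correct} if $V_\theta$ is a model and agrees with $V$ about which of
its ordinals are weakly remarkable, remarkable, $\Sigma_2$-reflecting, and
$\omega$-Erd\H{o}s in $L$. By the reflection theorem, the correct ordinals include a club
class.

\begin{proof}[Proof of (1) and (3)]
Remarkable cardinals are weakly remarkable, so let $\kappa$ be weakly remarkable. Take a
correct $\theta>\kappa$ and a generic elementary $j\colon V_{\bar\theta}\to V_\theta$ with
$j(\crit j)=\kappa$, choosing $\bar\theta<\kappa$ if $\kappa$ is remarkable. By
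elementarity $V_{\bar\theta}$ is a model and $\bar\theta\le\theta$, so
Proposition~\ref{one} applies.

If $\kappa$ is $\Sigma_2$-reflecting, it is remarkable by (b). If it is not, then by (c)
and (d) some $\eta$ with $\kappa<\eta<\bar\theta$ is $\omega$-Erd\H{o}s in $L$. In that
case $\bar\theta>\kappa$, so $\kappa$ is not remarkable.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\eta$ be $\omega$-Erd\H{o}s and let $\alpha<\eta$ be an infinite cardinal. We may
assume that $\eta$ is the least $\omega$-Erd\H{o}s cardinal above $\alpha$. Then no
cardinal in the interval $(\alpha,\eta)$ is $\Sigma_2$-reflecting, because ``there is an
$\omega$-Erd\H{o}s cardinal above $\alpha$'' is $\Sigma_2$. So it suffices to find a weakly
remarkable cardinal in this interval.

Take a correct $\theta>\eta$. Expand $(V_\theta,\in)$ by constants for the ordinals
$\xi\le\alpha$ and by Skolem functions. This structure realizes at most $2^\alpha<\eta$
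types, so colouring increasing tuples by their types gives a regressive function on the
club $\eta\setminus2^\alpha$. Hence there are indiscernibles $i_0<i_1<\cdots$ below $\eta$.
Let $N$ be the transitive collapse of their Skolem hull, and let
$\pi\colon N\to V_\theta$ be the inverse of the collapse.

The shift $i_n\mapsto i_{n+1}$ induces an elementary $j\colon N\to N$ that fixes every
$\xi\le\alpha$ and sends $\pi^{-1}(i_0)$ to $\pi^{-1}(i_1)$. So $\kappa=j(\crit j)$
satisfies $\alpha<\pi(\kappa)\le i_1<\eta$. By (a), $\kappa$ is weakly remarkable in $N$.
Hence $\pi(\kappa)$ is weakly remarkable in $V_\theta$, and so in $V$.
\end{proof}

\section{Two by-products}\label{s:more}

Wilson asked whether a non-$\Sigma_2$-reflecting weakly remarkable cardinal yields an
$\omega$-Erd\H{o}s cardinal in $V$ itself \cite[Question 1.7]{W}. We do not settle this,
but the answer is yes if $V=\HOD$.

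\begin{cor}
Theorem~\ref{main}(3) holds with $\HOD$ in place of $L$.
\end{cor}

\begin{proof}
Well-order the ordinal definable sets in the usual way, by their least definitions from
ordinals in some $V_\gamma$, comparing $\gamma$ first. This order as computed in $M$ is an
initial segment of the order as computed in $N$. Using it in place of $<_L$, the proof of
Proposition~\ref{one}(d) shows that $N$ has no ordinal definable bad pair for $\eta$. Now
repeat the proof of (3), with $\HOD$ in place of $L$ in the definitions of ``model'' and
``correct''.
\end{proof}

The \emph{generic Vop\v{e}nka principle} $\gVP$ \cite{BGS} says that every proper class of
structures in a common language has two distinct members with a generic elementary
embedding between them. Its restriction to classes that are $\Pi_1$ with parameters is
$\gVP(\mathbf\Pi_1)$. ``Ord is not $\Delta_2$-Mahlo'' means that some $\Delta_2$ club class
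of ordinals contains no regular cardinal. The following proof does not need the
Gitman--Hamkins characterization of $\gVP$ \cite{GH} that is used in \cite{W}.

\begin{cor}[Wilson {\cite[Theorem 3.5]{W}}]
The following theories are equiconsistent.
\begin{enumerate}
\item[(A)] ZFC $+$ there is a proper class of $\omega$-Erd\H{o}s cardinals.
\item[(B)] GBC $+$ $\gVP$ $+$ Ord is not $\Delta_2$-Mahlo.
\item[(C)] ZFC $+$ $\gVP(\mathbf\Pi_1)$ $+$ there is no proper class of remarkable
cardinals.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (A). By (F2), (A) holds in $L$. Work in $L$, cut off at the least inaccessible limit
of $\omega$-Erd\H{o}s cardinals if there is one. With its definable classes, this universe
satisfies GBC and (A). The limits of $\omega$-Erd\H{o}s cardinals form a club class with no
regular member. This class is $\Delta_2$, since membership of $\gamma$ is decided in
$V_{\gamma+\omega}$.

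To verify $\gVP$, take a proper class of structures whose symbols are coded by ordinals
below an infinite cardinal $\alpha$. Take an $\omega$-Erd\H{o}s $\eta>\alpha$ and a
sequence $\langle A_\xi:\xi<\eta\rangle$ of distinct members of the class. Repeat the
construction in the proof of (2), with $\theta$ large and with one more constant for this
sequence. Then $j$ maps $\pi^{-1}(A_{i_0})$ elementarily into $\pi^{-1}(A_{i_1})$. By the
tree argument for (F2), $N$ sees a generic elementary embedding between these structures.
So $V_\theta$, and hence $V$, sees one from $A_{i_0}$ to $A_{i_1}$. Thus (B) holds.

Theory (B) implies (C). Indeed, a remarkable cardinal above the parameters of a $\Delta_2$
club class is $\Sigma_2$-reflecting, so it is a regular limit point of that class.

Finally assume (C), and suppose that no cardinal above some $\alpha$ is weakly remarkable.
Consider the structures $(V_{\theta+1},\in,\xi)_{\xi\le\alpha}$ such that $\theta>\alpha$
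has cofinality $\omega$ and $V_\theta$ is a model satisfying ``no cardinal above $\alpha$
is weakly remarkable''. They form a proper class by reflection. The class is $\Pi_1$ in
$\alpha$, because being a rank initial segment of $V$ is $\Pi_1$ and the conditions on
$\theta$ are evaluated inside the structure. So there is a generic elementary
$j\colon V_{\bar\theta+1}\to V_{\theta+1}$ between two of them, with $\bar\theta<\theta$.
It maps a cofinal subset of $\bar\theta$ of type $\omega$ pointwise onto a cofinal subset
of $\theta$, so $\alpha<\crit j<\bar\theta$. Proposition~\ref{one}(a), applied to
$j\restriction V_{\bar\theta}$, now contradicts the choice of $\theta$.

Hence (C) gives a proper class of weakly remarkable cardinals that are not remarkable. By
parts (1) and (3) of Theorem~\ref{main}, (A) holds in $L$.
\end{proof}

\end{document}
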